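\documentclass{mscs}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathcal{P}\N}
\newcommand{\PS}{\mathcal{P}S}
\newcommand{\tbSigma}{\mathbf{\Sigma}}
\newcommand{\tbPi}{\mathbf{\Pi}}
\newcommand{\tbD}{\mathbf{D}}
\newcommand{\Pos}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sat}{\mathrm{Sat}}
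\newcommand{\nil}{\mathit{nil}}
\newcommand{\CK}{\omega_1^{\mathit{CK}}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Wadge Hardness for Monotone Families]
 {Wadge Hardness for Monotone Families\\ in Scott Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Hardness theorem of Wadge type for the monotone Borel subsets of
the Scott domain, and more generally of omega-continuous lattices.
It runs through the whole positive hierarchy, which is generated from the
Scott open sets by countable unions and intersections.
For each countable ordinal $\xi\geq1$ we construct an upset $\cA_\xi$ such that
a Borel upset lies outside the $\xi$-th positive class
exactly when $\cA_\xi$ is Wadge reducible to it.
Every $\cA_\xi$ is a difference of two $\tbSigma^0_2$ sets.
Hence Dyck's theorem, that monotone Borel sets are positive,
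holds with no bound at all on the levels,
and no Borel upset is Wadge hard for the upsets of this low class.
The construction also yields $F_{\sigma\delta}$ ideals whose complements have arbitrarily large
positive rank. This answers in the negative the question of Farah, and of
Hru\v{s}\'ak and Meza-Alc\'antara, whether every $F_{\sigma\delta}$ ideal is a
countable intersection of hereditary $F_\sigma$ families.
We give effective versions of these results.
\end{abstract}

\section{Introduction}

In the Baire space, a Borel set which is not $\tbPi^0_\xi$ continuously reduces
every $\tbSigma^0_\xi$ set (Wadge 1984).
So failure to belong to a Borel class always has one canonical cause.
It is natural to ask what remains of this Hardness theorem in the Scott domain
$\PN$, where continuous maps are increasing and Wadge's games are of no help.
Inside $\mathbf{\Delta}^0_2$ much is known.
Selivanov (2005) found the minimal Wadge degrees at each level of the difference hierarchy.
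Becher and Grigorieff (2015) characterized hardness for these levels
by decreasing alternating chains.
Duparc and Vuilleumier (2020) showed that the order has
infinite antichains and infinite descending chains.

Many of the families met in practice are {\em monotone}:
they are closed under supersets (upsets) or under subsets (downsets).
Examples are the families of finite, infinite, cofinite and coinfinite sets,
and all ideals and filters.
Alternating chains cannot measure such a family, since they have at most two elements.
Nor is the usual notion of hardness adequate, since only upsets can be reduced to an upset.
This is why the family of finite sets fails to be hard for $\tbSigma^0_2(\PN)$,
as Becher and Grigorieff observe in their last section.
One has to compare monotone families with each other.

The natural scale for this comparison is the {\em positive} hierarchy,
obtained from the Scott open sets without taking complements.
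By a theorem of Dyck every Borel upset is positive (Kechris 1995, \S28.D).
At the first two levels the Borel and positive hierarchies agree on upsets (Cenzer 1984).
Dougherty (1987) showed that they disagree from the third level on,
and he studied monotone reducibility in the Cantor space (Dougherty 1988).
A finite analogue of the disagreement is due to Ajtai and Gurevich (1987).
To our knowledge two basic questions have remained open.
Is there a canonical cause for the failure to belong to a positive class?
And is the positive rank of an upset at least bounded in terms of its Borel rank?

The comparison between the two hierarchies also matters for ideals on $\N$.
Farah (2004) proved lifting theorems for ideals that are determined by countably many
closed approximations, and asked whether all $F_{\sigma\delta}$ ideals are of this kind.
Any such ideal is a countable intersection of hereditary $F_\sigma$ families.
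Hru\v{s}\'ak and Meza-Alc\'antara (2011) call the ideals with this last property
{\em weakly Farah}, and ask whether every $F_{\sigma\delta}$ ideal has it.

In this paper we answer all these questions with a single construction.
There is a canonical cause at every countable level,
and it is always a difference of two $\tbSigma^0_2$ sets.
So there is no bound, and we show that there is none for $F_{\sigma\delta}$ ideals either.

The paper is organized as follows.
\S\ref{s:prelim} presents the positive classes $\Pos_\xi$ and the effective tools we need.
In \S\ref{s:combs} we introduce certain well-founded trees, called combs,
and the upset $\cA_\xi$ of the sets that are included in no comb.
Theorem~\ref{thm:rank} shows that $\cA_\xi$ is in $\tbD_2(\tbSigma^0_2)$
and has positive rank exactly $\xi+1$.
\S\ref{s:hardness} contains the main result, Theorem~\ref{thm:hardness}:
a Borel upset is outside $\Pos_\xi$ if and only if $\cA_\xi$ is Wadge reducible to it.
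In \S\ref{s:ideals} we treat ideals (Theorem~\ref{thm:ideal}).

Some of the ideas have classical sources.
The model for Theorem~\ref{thm:separation} is the separation dichotomy of
Louveau and Saint Raymond (1987) for the usual Borel classes.
Its proof uses closure operators on $\Sigma^1_1$ sets in the manner of Louveau (1980).
The category argument of Proposition~\ref{p:inseparable} is in the spirit of
forcing with tagged trees (Steel 1978).

\section{Preliminaries}\label{s:prelim}

Subsets of a countable set are called {\it sets} and collections of sets are called {\it families}.
We write $S=\N^{<\omega}$ and call its elements {\it nodes}.
The empty node is $\nil$, the length of $s$ is $|s|$, and $s\preceq t$ means that $s$ is a prefix of~$t$.
Chains and antichains in $S$ refer to $\preceq$.
For $x\in\N^\omega$ the {\it branch} of $x$ is $b(x)=\{x\rs n\mid n\in\N\}$,
and for $s\in S$ we let $[s]=\{x\in\N^\omega\mid s\preceq x\}$.
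We identify $\PS$ with $\PN$ through a computable bijection between $S$ and $\N$.

\subsection{Scott Spaces}

The Scott topology on $\PN$ has as a basis the families
$\cB_A=\{X\mid A\subseteq X\}$, for $A$ finite.
A family is Scott closed when it contains a set if and only if it contains all its finite subsets.
We use Selivanov's Borel hierarchy.
Thus $\tbSigma^0_2(\PN)$ consists of the countable unions of differences of Scott open families,
and $\tbSigma^0_3(\PN)$ of the countable unions of $\tbPi^0_2(\PN)$ families.
The class $\tbPi^0_2(\PN)$ contains the Scott open and the Scott closed families,
and is closed under countable intersections.
The class $\tbD_2(\tbSigma^0_2(\PN))$ consists of the differences of two $\tbSigma^0_2(\PN)$ families,
or equivalently of two $\tbPi^0_2(\PN)$ families.

Each of these classes is included in the corresponding class for the Cantor topology on $\PN$,
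and the two topologies have the same Borel sets.
The terms $F_\sigma$, $G_\delta$, $F_{\sigma\delta}$, analytic and $\Sigma^1_1$
refer to the Cantor topology.
A {\it Scott $G_\delta$} is a countable intersection of Scott open families.
Continuity always refers to Scott topologies.
For $A\subseteq P$ and $H\subseteq Q$, we write $A\leq_W H$ when $A=f^{-1}(H)$
for some continuous $f:P\to Q$.

An {\it $\omega$-continuous lattice} is a complete lattice $(Q,\sqsubseteq)$
which is a continuous domain with a countable basis (Gierz et al.\ 2003).

\begin{fact}\label{f:retract}
For every $\omega$-continuous lattice $Q$ there are continuous maps
$e:Q\to\PN$ and $\rho:\PN\to Q$ such that $\rho\circ e$ is the identity.
\end{fact}

Indeed, given a basis $(q_n)_{n\in\N}$, take $e(q)=\{n\mid q_n\ll q\}$ and
$\rho(X)=\bigsqcup_{n\in X}q_n$.

\subsection{The Positive Hierarchy}

\begin{definition}
Let $Q$ be an $\omega$-continuous lattice.
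The class $\Pos_0(Q)$ consists of the Scott open subsets of $Q$.
For $1\leq\xi<\omega_1$, the class $\Pos_\xi(Q)$ consists of the sets
$$\bigcup_{i\in\N}\ \bigcap_{k\in\N}G_{i,k},
\qquad\mbox{where each $G_{i,k}$ is in }\bigcup_{\eta<\xi}\Pos_\eta(Q).$$
A set is {\em positive} if it is in some $\Pos_\xi(Q)$,
and the least such $\xi$ is its {\em positive rank}.
We write $\Pos_\xi$ for $\Pos_\xi(\PN)$.
\end{definition}

These classes increase with $\xi$ and consist of Borel upsets.
They are closed under countable unions and continuous preimages.
For finite $n$, $\Pos_n$ is the class of positive $\tbSigma^0_{2n+1}$ sets of Cenzer and Dougherty.
We state our results for upsets; those for downsets follow by taking complements.

\begin{fact}\label{f:dyck}
\begin{enumerate}
\item (Dyck; see Kechris 1995, \S28.D)
Every Borel upset of $\PN$ is positive.
\item (Gregoriades 2018)
Every $\Delta^1_1$ upset of $\PN$ has positive rank less than $\CK$.
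\item (Cenzer 1984)
Every $G_\delta$ upset of $\PN$ is a Scott $G_\delta$,
and every $F_\sigma$ upset of $\PN$ is in $\Pos_1$.
In particular, the upsets in $\tbSigma^0_2(\PN)\cup\tbPi^0_2(\PN)$ are in $\Pos_1$.
\end{enumerate}
\end{fact}

Each positive class has a largest Wadge degree.
Let $\cM_0$ be the family of nonempty sets.
For $\xi\geq1$ fix a sequence $(\xi_k)_{k\in\N}$ in which each ordinal less than $\xi$
occurs infinitely often. Identifying $\N$ with $\N^3$, let
$$\cM_\xi=\{X\mid\exists i\ \forall k\ \ \{n\mid(i,k,n)\in X\}\in\cM_{\xi_k}\}.$$

\begin{fact}\label{f:complete}
A subset $H$ of $Q$ is in $\Pos_\xi(Q)$ if and only if $H\leq_W\cM_\xi$.
\end{fact}

\begin{proof}
By induction $\cM_\xi\in\Pos_\xi$, which gives one direction.
We prove the other by induction.
An open set $H$ is reduced to $\cM_0$ by the map equal to $\N$ on $H$ and to $\emptyset$ elsewhere.
Let $H=\bigcup_i\bigcap_kG_{i,k}$.
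After reindexing and inserting copies of $Q$ we can suppose that $G_{i,k}\in\Pos_{\xi_k}(Q)$.
If $f_{i,k}$ reduces $G_{i,k}$ to $\cM_{\xi_k}$, then
$q\mapsto\{(i,k,n)\mid n\in f_{i,k}(q)\}$ reduces $H$ to $\cM_\xi$.
\end{proof}

\subsection{Effectivization}\label{ss:effective}

We use the following standard results;
see (Moschovakis 2009, Chapter 4) and (Gao 2009, Chapter 1).

\begin{fact}\label{f:effective}
\begin{enumerate}
\item
If $R(X,c)$ is $\Pi^1_1$ then so is the relation $\exists c\in\Delta^1_1\ R(X,c)$.
\item
Let $E$ be a $\Pi^1_1$ set of reals, $R$ a $\Pi^1_1$ relation and $\cU$ a nonempty $\Sigma^1_1$ family.
Suppose that for each $X\in\cU$ there is a $\Delta^1_1$ real $c\in E$ with $R(X,c)$.
Then there is a $\Delta^1_1$ sequence $(c_n)_{n\in\N}$ of elements of $E$
such that each $X\in\cU$ satisfies $R(X,c_n)$ for some $n$.
\item
The family $\Omega=\{X\mid\omega_1^X=\CK\}$ is $\Sigma^1_1$ and meets every nonempty $\Sigma^1_1$ family.
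The $\Sigma^1_1$ subfamilies of $\Omega$ form a basis of clopen sets for a Polish topology on $\Omega$
(the Gandy--Harrington topology).
\end{enumerate}
\end{fact}

For item 2, index the $\Delta^1_1$ reals by a $\Pi^1_1$ set of integers and uniformize in the index.
The indices selected on $\cU$ form a $\Sigma^1_1$ set.
By separation it is included in a $\Delta^1_1$ set of indices of elements of~$E$.

Let $\xi<\CK$ and identify the ordinals $\eta\leq\xi$ with integers through a computable well-ordering.
A {\it $0$-code} is a collection of finite sets $A$; it codes the union of the corresponding $\cB_A$.
For $\eta\geq1$, an {\it $\eta$-code} is a double sequence $(\zeta_{i,k},c_{i,k})_{i,k\in\N}$,
where $\zeta_{i,k}<\eta$ and $c_{i,k}$ is a $\zeta_{i,k}$-code of some family $\cG_{i,k}$;
it codes $\bigcup_i\bigcap_k\cG_{i,k}$.
We view codes as reals.
The relations ``$c$ is an $\eta$-code'' and ``$c$ is an $\eta$-code of a family containing $X$''
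are defined by recursion along a computable well-ordering, so they are $\Delta^1_1$ in $(\eta,c,X)$.

\begin{definition}
A family is {\em $\eta$-simple} if it has a $\Delta^1_1$ $\eta$-code.
For families $\cU,\cV$ and $\eta\leq\xi$:
\begin{enumerate}
\item $\Cl_\eta(\cV)$ is the complement of the union of all $\eta$-simple families disjoint from $\cV$;
\item $\Sat_\eta(\cU)$ is the intersection of all families that include $\cU$ and are
$\zeta$-simple for some $\zeta<\eta$. In particular $\Sat_0(\cU)=\PN$.
\end{enumerate}
\end{definition}

We say that $\cG$ {\it separates $\cU$ from $\cV$} if $\cU\subseteq\cG$ and $\cG\cap\cV=\emptyset$.

\begin{lemma}\label{l:closure}
Let $\cU,\cV$ be nonempty $\Sigma^1_1$ families and $\eta\leq\xi$.
\begin{enumerate}
\item $\Cl_\eta(\cV)$ and $\Sat_\eta(\cU)$ are $\Sigma^1_1$.
\item If $\cU\cap\Cl_\eta(\cV)=\emptyset$ then some $\eta$-simple family separates $\cU$ from $\cV$.
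\item If $\cV\cap\Sat_\eta(\cU)=\emptyset$ then some $\eta$-simple family separates $\cU$ from $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set $E$ of $\eta$-codes of families disjoint from $\cV$ is $\Pi^1_1$.
So is the set $E'$ of pairs $(\zeta,c)$ such that $\zeta<\eta$ and
$c$ is a $\zeta$-code of a family including $\cU$.
Apply item 1 of Fact~\ref{f:effective}.

2. By item 2 of Fact~\ref{f:effective} there is a $\Delta^1_1$ sequence of codes in $E$
whose families cover $\cU$. Their union is $\eta$-simple.

3. Here $\eta\geq1$, since $\cV\neq\emptyset$.
In the same way there is a $\Delta^1_1$ sequence of pairs in $E'$
such that each element of $\cV$ is outside one of the coded families.
Their intersection is $\eta$-simple.
\end{proof}

\section{Combs}\label{s:combs}

Throughout this section we fix an ordinal $1\leq\xi<\omega_1$.

\subsection{Histories and Combs}

A comb is a tree built in $\omega$ steps.
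Each step attaches a finite path, called a tooth, to the tip of an earlier tooth of higher level.
The first node of the new tooth records everything that was done before.

A {\it move} is a pair $(t,\eta)$ with $t\in S$ and $\eta\leq\xi$.
The {\it entries} of a sequence of moves are the integers that occur in its nodes.
Fix an injective map which assigns an integer $\langle h,\eta\rangle$
to each finite sequence of moves $h$ and each $\eta\leq\xi$, in such a way that
\begin{equation}\label{eq:large}
\langle h,\eta\rangle\mbox{ is larger than all the entries of }h.
\end{equation}

\begin{definition}\label{def:comb}
\begin{enumerate}
\item
The empty sequence of moves has one {\em opening}, the pair $(\nil,\xi)$.
For $n\geq1$, the openings of $h=((t_j,\eta_j))_{j<n}$ are the pairs
$$(t_j\cat\langle h,\eta\rangle,\ \eta)\qquad\mbox{with $j<n$ and $\eta<\eta_j$.}$$
\item
A finite or infinite sequence of moves $y=((t_i,\eta_i))_i$ is {\em legal} if, for each $i$,
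the sequence $y\rs i$ has an opening $(r_i,\eta_i)$ with $r_i\preceq t_i$.
A finite legal sequence is a {\em history} and an infinite one is a {\em run}.
\item
The {\em comb} of a run $y$ is the tree $C_y$ of all prefixes of the nodes $t_i$.
Its $i$-th {\em tooth} is $E_i=\{s\mid r_i\preceq s\preceq t_i\}$.
This tooth has {\em root} $r_i$ and {\em level} $\eta_i$.
\end{enumerate}
\end{definition}

If $(r,\eta)$ is an opening of a history $h$ then $h\cat(t,\eta)$ is a history for every $t\succeq r$.
Since $\eta_0=\xi\geq1$, every history has an opening, and hence extends to a run.
The runs form a Polish space whose basic open sets are the sets $[h]$ of runs extending a history $h$.

By (\ref{eq:large}), for $i>0$ the integer $\langle y\rs i,\eta_i\rangle$ occurs in no $t_j$ with $j<i$.
So $r_i$ is the shortest prefix of $t_i$ containing this integer, and the teeth are well defined
and pairwise disjoint. Their union is $C_y$.

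\begin{lemma}\label{l:shape}
Let $y$ be a run.
\begin{enumerate}
\item If $s\in E_i$, $s'\in E_k$ and $s\preceq s'$, then $k=i$ or $\eta_k<\eta_i$.
Hence $C_y$ has no infinite chain.
\item If two distinct nodes of $C_y$ have the same immediate predecessor,
then each of them is the root of a tooth of positive index.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s'\in E_k$ be an immediate successor of $s\in E_i$.
If $s'\neq r_k$ then $s\in E_k$; so $k=i$, $s\neq t_i$, and $s'$ is the next node of the tooth.
If $s'=r_k$ then $s=t_j$ for some $j<k$ with $\eta_k<\eta_j$, and $j=i$ because the teeth are disjoint.
Both items follow, since the teeth are finite.
\end{proof}

\begin{definition}
\begin{enumerate}
\item $\cN_\xi$ is the family of the subsets of $S$ that are included in some comb.
\item $\cA_\xi=\PS\setminus\cN_\xi$.
\item $\cK_\xi$ is the family of the subsets of $S$ all of whose finite subsets are in $\cN_\xi$.
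\end{enumerate}
\end{definition}

Thus $\cA_\xi$ is an upset which contains all the branches,
and $\cK_\xi$ is Scott closed and includes $\cN_\xi$.

\subsection{Borel Complexity}

Call a subset of $S$ {\it wide} if it has antichains of every finite size.
By Dilworth's theorem, a set which is not wide is a finite union of chains.
The next lemma is the reason for recording the history in the roots.

\begin{lemma}\label{l:wide}
Every wide set in $\cK_\xi$ is included in a comb.
Consequently, every set in $\cK_\xi\setminus\cN_\xi$ is a finite union of chains
and has an infinite chain.
\end{lemma}

\begin{proof}
Let $X\in\cK_\xi$ be wide and let $T$ be the tree of prefixes of elements of $X$.
Since combs are trees, $T\in\cK_\xi$.
Call $v\in T$ a {\it fork} if some other node $v'\in T$ has the same immediate predecessor,
and fix such a $v'$ for each fork.
In an antichain with at least two elements, each element has a longest prefix which is a fork,
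and distinct elements give distinct forks.
So there are infinitely many forks.

Let $v$ be a fork. Some comb contains $v$ and $v'$.
By Lemma~\ref{l:shape}, the last integer of $v$ has the form $\langle h_v,\eta\rangle$,
and $h_v$ is an initial segment of every run whose comb contains $v$ and~$v'$.
If $v,w$ are distinct forks then some comb contains $v,v',w,w'$.
In this comb $v$ and $w$ are the roots of distinct teeth.
So $h_v$ and $h_w$ are initial segments of one run, and they have different lengths.
Therefore the union of all the $h_v$ is a run $y$.

We show that $T\subseteq C_y$. Let $s\in T$.
Let $m$ bound the lengths of the finitely many $h$ such that some $\langle h,\eta\rangle$ occurs in $s$.
Choose a fork $v$ such that $h_v$ has length greater than $m$,
and a run $z$ whose comb contains $s$, $v$ and $v'$.
Suppose $s$ lies in the $i$-th tooth of $z$.
Either $i=0$, or some $\langle z\rs i,\eta\rangle$ occurs in $s$. In both cases $i\leq m$.
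Since $y$ and $z$ both extend $h_v$, they have the same $i$-th move.
Hence $s\in C_y$.

For the last assertion, note that a set in $\cK_\xi\setminus\cN_\xi$ is infinite and is not wide.
\end{proof}

\begin{proposition}\label{p:complexity}
The family $\cA_\xi$ is in $\tbD_2(\tbSigma^0_2(\PN))$.
If $\xi<\CK$ then, for a computable choice of the coding,
$\cK_\xi$ is effectively closed and $\cA_\xi$ is in the effective class $\mathrm{D}_2(\Sigma^0_2(\PN))$.
\end{proposition}

\begin{proof}
An infinite set which is not wide has an infinite chain, so it is included in no comb.
With Lemma~\ref{l:wide} this gives
$$\cA_\xi=\{X\mid X\notin\cK_\xi\mbox{ or $X$ is infinite}\}\ \setminus\
\{X\mid X\in\cK_\xi\mbox{ and $X$ is wide}\}.$$
Being infinite and being wide are Scott $G_\delta$ properties,
so both families on the right are in $\tbPi^0_2(\PN)$.

For the effective version, choose the coding computable, with computable range.
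It suffices to decide whether a nonempty finite set $F$ is included in a comb.
Suppose $F\subseteq C_y$.
Let $E_i$ be the last tooth that meets $F$ and let $t$ be the longest node of $F\cap E_i$.
Then $(y\rs i)\cat(t,\eta_i)$ is a history, and each element of $F$ is a prefix of one of its nodes.
Moreover $i=0$ or $\langle y\rs i,\eta_i\rangle$ occurs in $t$.
So there are only finitely many histories to try, and they can be computed from $F$.
\end{proof}

\subsection{Positive Rank}

\begin{proposition}\label{p:inseparable}
A family in $\Pos_\xi$ which contains all the branches contains a comb.
\end{proposition}

\begin{proof}
For a positive family $\cG$, let $\cG^b=\{x\in\N^\omega\mid b(x)\in\cG\}$
and let $\cG^c$ be the set of runs $y$ such that $C_y\in\cG$.
These sets are Borel, so they have the Baire property.
We prove the following statement by induction on $\eta$.
\begin{quote}
If $(r,\eta)$ is an opening of a history $h$, $\cG\in\Pos_\eta$,
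and $\cG^b$ is nonmeager in $[r]$, then $\cG^c$ is nonmeager in $[h]$.
\end{quote}
The proposition follows on taking the empty history and its opening $(\nil,\xi)$.

{\it Case $\eta=0$.}
Pick $x\in[r]\cap\cG^b$.
Since $\cG$ is Scott open, there is $t$ with $r\preceq t\preceq x$
such that the set of prefixes of $t$ is in $\cG$.
Then $[h\cat(t,0)]\subseteq\cG^c$.

{\it Case $\eta>0$.}
Write $\cG=\bigcup_i\bigcap_k\cG_{i,k}$ with $\cG_{i,k}\in\Pos_{\zeta_{i,k}}$ and $\zeta_{i,k}<\eta$.
There are $i$ and $t\succeq r$ such that $\cG_{i,k}^b$ is comeager in $[t]$ for every $k$.
Let $h'=h\cat(t,\eta)$. Fix $k$ and put $\zeta=\zeta_{i,k}$.
For every history $h''$ extending $h'$,
the pair $(t\cat\langle h'',\zeta\rangle,\zeta)$ is an opening of $h''$,
and $\cG_{i,k}^b$ is comeager in $[t\cat\langle h'',\zeta\rangle]$.
By the induction hypothesis $\cG_{i,k}^c$ is nonmeager in $[h'']$.
As $h''$ is arbitrary, $\cG_{i,k}^c$ is comeager in $[h']$.
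This holds for all $k$, so $\cG^c$ is comeager in $[h']$.
\end{proof}

\begin{theorem}\label{thm:rank}
The upset $\cA_\xi$ is in $\tbD_2(\tbSigma^0_2(\PN))$ and has positive rank exactly $\xi+1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{p:complexity} and~\ref{p:inseparable},
it only remains to show that $\cA_\xi\in\Pos_{\xi+1}$.
For $s\in S$, let $\cR_0(s)$ be the family of sets that contain an extension of $s$.
For $\eta\geq1$ let
$$\cR_\eta(s)=\bigcup_{s'\succeq s}\ \ \bigcap_{n\in\N,\ \zeta<\eta}\ \
\bigcup_{s''\succeq s',\ |s''|\geq n}\cR_\zeta(s'').$$
By induction $\cR_\eta(s)\in\Pos_\eta$. Also $\cR_\eta(s)\subseteq\cR_0(s)$.
Another induction shows that if $X\cap b(x)$ is infinite and $s\preceq x$,
then $X\in\cR_\eta(s)$ for all $\eta$.Let $y$ be a run. We claim that $C_y\notin\cR_\eta(s)$ whenever $s\in E_i$ and $\eta>\eta_i$.
We argue by induction on $\eta$. Let $s'\succeq s$.
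If $s'\notin C_y$ then the condition for $\zeta=0$ fails.
Otherwise $s'\in E_k$ with $\eta_k\leq\eta_i<\eta$. Take $\zeta=\eta_k$ and $n>|t_k|$.
By Lemma~\ref{l:shape}, a node $s''\succeq s'$ of length at least $n$ is either outside $C_y$
or in a tooth of level less than $\zeta$.
In both cases $C_y\notin\cR_\zeta(s'')$. This proves the claim.

So the upset $\cR_{\xi+1}(\nil)$ is disjoint from $\cN_\xi$.
By Lemma~\ref{l:wide} it includes $\cK_\xi\setminus\cN_\xi$.
Thus $\cA_\xi=(\PS\setminus\cK_\xi)\cup\cR_{\xi+1}(\nil)$, which is in $\Pos_{\xi+1}$.
\end{proof}

\section{Wadge Hardness and Comb Schemes}\label{s:hardness}

\subsection{Comb Schemes and Separation}

For upsets, the following notion takes the place of alternating chains.

\begin{definition}
Let $Q$ be an $\omega$-continuous lattice, $U,V\subseteq Q$ and $1\leq\xi<\omega_1$.
A {\em $\xi$-scheme for $(U,V)$} is an increasing map $p:(S,\preceq)\to(Q,\sqsubseteq)$ such that
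\begin{enumerate}
\item for every $x\in\N^\omega$, the supremum of $p$ on the branch $b(x)$ is in $U$;
\item for every run $y$, the supremum of $p$ on the comb $C_y$ is below some element of $V$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:separation}
Let $\cU,\cV\subseteq\PN$ be analytic and $1\leq\xi<\omega_1$.
\begin{enumerate}
\item Exactly one of the following conditions holds.
\begin{enumerate}
\item[$(a)$] Some family in $\Pos_\xi$ separates $\cU$ from $\cV$.
\item[$(b)$] There is a $\xi$-scheme for $(\cU,\cV)$.
\end{enumerate}
\item If $\cU,\cV$ are $\Sigma^1_1$, $\xi<\CK$ and $(a)$ holds,
then the separating family can be taken $\xi$-simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\cG\in\Pos_\xi$ separates $\cU$ from $\cV$ and that $p$ is a $\xi$-scheme.
The map $g(X)=\bigcup_{s\in X}p(s)$ is continuous.
Since $\cG$ is an upset, $g^{-1}(\cG)$ contains all the branches and no comb.
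This contradicts Proposition~\ref{p:inseparable}. So $(a)$ and $(b)$ exclude each other.

Assume now that $\cU,\cV$ are $\Sigma^1_1$, that $\xi<\CK$,
and that no $\xi$-simple family separates $\cU$ from $\cV$.
In particular $\cU$ and $\cV$ are nonempty.
We construct a $\xi$-scheme.
This proves item~2, and item 1 follows by relativizing to a suitable real.

Fix a complete metric for the Gandy--Harrington topology on $\Omega$.
Call a family {\it $n$-small} if it is a nonempty $\Sigma^1_1$ subfamily of $\Omega$
of diameter at most $2^{-n}$,
and all its members have the same intersection with $\{0,\ldots,n-1\}$.
By Fact~\ref{f:effective}, every nonempty $\Sigma^1_1$ family has an $n$-small subfamily.

We choose nonempty $\Sigma^1_1$ families $\cU_s\subseteq\cU$, for $s\in S$,
and $\cV_h\subseteq\cV$, for $h$ a history, satisfying the following conditions.
\begin{enumerate}
\item[(C1)] $\cU_s$ decreases when $s$ is extended, and $\cV_h$ decreases when $h$ is extended.
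If $s$ (respectively $h$) has length $n\geq1$ then $\cU_s$ (respectively $\cV_h$) is $n$-small.
\item[(C2)] If $(r,\eta)$ is an opening of $h$ then $\cU_r\subseteq\Cl_\eta(\cV_h)$.
\item[(C3)] If $(t,\eta)$ is the last move of $h$ then
$\cV_h\subseteq\cB_{p(t)}\cap\Sat_\eta(\cU_t)$.
\end{enumerate}
Here $p(s)$ denotes the common intersection of the members of $\cU_s$ with $\{0,\ldots,|s|-1\}$.

To the empty history we assign $\cV$, and we let $\cU_\nil=\cU\cap\Cl_\xi(\cV)$.
By Lemma~\ref{l:closure} this family is $\Sigma^1_1$ and nonempty.
We then proceed in stages $m=0,1,\ldots$
At stage $m$ we first treat the remaining nodes all of whose integers are less than $m$,
by increasing length.
Next we treat the remaining histories all of whose entries are less than $m$, by increasing length.

{\it Choice of $\cU_r$, for $r=s\cat c$.}
Since the coding is injective, there is at most one pair $(h,\eta)$ such that
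$(r,\eta)$ is an opening of the history $h$.
If there is none, let $\cU_r$ be any $|r|$-small subfamily of $\cU_s$.
Otherwise $c=\langle h,\eta\rangle$, and $h$ has a move $(s,\eta')$ with $\eta<\eta'$.
By (\ref{eq:large}) the family $\cV_h$ was chosen at an earlier stage.
By (C1) and (C3) it is included in $\Sat_{\eta'}(\cU_s)$.
So every $\eta$-simple family that includes $\cU_s$ also includes $\cV_h$,
and does not separate $\cU_s$ from $\cV_h$.
By Lemma~\ref{l:closure}, the $\Sigma^1_1$ family $\cU_s\cap\Cl_\eta(\cV_h)$ is nonempty.
Let $\cU_r$ be an $|r|$-small subfamily of it.

{\it Choice of $\cV_{h'}$, for $h'=h\cat(t,\eta)$.}
The family $\cU_t$ has already been chosen.
There is an opening $(r,\eta)$ of $h$ with $r\preceq t$.
By (C1) and (C2), $\cU_t\subseteq\Cl_\eta(\cV_h)$.
So no $\eta$-simple family separates $\cU_t$ from $\cV_h$.
We claim that the $\Sigma^1_1$ family
$$\cV_h\cap\cB_{p(t)}\cap\Sat_\eta(\cU_t)$$
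is nonempty. Note that $\cB_{p(t)}$ is $0$-simple and includes $\cU_t$.
If $\eta=0$, it therefore meets $\cV_h$, and $\Sat_0(\cU_t)=\PN$.
If $\eta\geq1$, then $\Sat_\eta(\cU_t)\subseteq\cB_{p(t)}$,
and $\Sat_\eta(\cU_t)$ meets $\cV_h$ by Lemma~\ref{l:closure}.
This proves the claim.
Let $\cV_{h'}$ be an $n$-small subfamily of the displayed family, where $n$ is the length of $h'$.

We check that $p$ is a $\xi$-scheme. By (C1) it is increasing.
For $x\in\N^\omega$, the families $\cU_{x\rs n}$, $n\geq1$, are closed in $\Omega$,
decreasing, and have diameters tending to $0$.
So they have a common member $X\in\cU$.
Then $p(x\rs n)=X\cap\{0,\ldots,n-1\}$, and the supremum of $p$ on $b(x)$ is $X$.
Similarly, for a run $y=((t_i,\eta_i))_{i\in\N}$,
the families $\cV_{y\rs n}$ have a common member $Y\in\cV$.
By (C3), $p(t_i)\subseteq Y$ for all $i$.
Hence $p(s)\subseteq Y$ for all $s\in C_y$.
\end{proof}

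\subsection{The Hardness Theorem for Upsets}

We can now prove the main result.

\begin{theorem}\label{thm:hardness}
Let $Q$ be an $\omega$-continuous lattice, $H\subseteq Q$ a Borel upset, and $1\leq\xi<\omega_1$.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$]\ \ $H$ is not in $\Pos_\xi(Q)$.
\item[$(ii)$]\ \ $H\not\leq_W\cM_\xi$.
\item[$(iii)$]\ \ There is a $\xi$-scheme for $(H,Q\setminus H)$.
\item[$(iv)$]\ \ $\cA_\xi\leq_W H$.
\end{enumerate}
\item If $Q=\PN$, $H$ is $\Delta^1_1$ and $\xi<\CK$, they are also equivalent to
\begin{enumerate}
\item[$(i_e)$]\ \ $H$ has no $\Delta^1_1$ $\xi$-code.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Leftrightarrow(ii)$. This is Fact~\ref{f:complete}.

$(i)\Rightarrow(iii)$.
Let $e,\rho$ be as in Fact~\ref{f:retract} and let $\cU=\rho^{-1}(H)$, a Borel family.
Since $H=e^{-1}(\cU)$, we have $\cU\notin\Pos_\xi$.
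Theorem~\ref{thm:separation} gives a $\xi$-scheme $p$ for $(\cU,\PN\setminus\cU)$.
As $\rho$ is increasing and preserves suprema of chains,
$\rho\circ p$ is a $\xi$-scheme for $(H,Q\setminus H)$.

$(iii)\Rightarrow(iv)$.
Let $p$ be such a scheme and $\top$ the largest element of $Q$.
Since $H$ is a nonempty upset, $\top\in H$. Define $f:\PS\to Q$ by
$$f(X)=\left\{\begin{array}{ll}
\bigsqcup_{s\in X}p(s)&\mbox{if }X\in\cK_\xi,\\[2pt]
\top&\mbox{otherwise.}
\end{array}\right.$$
Since $\cK_\xi$ is Scott closed, $f$ is increasing and preserves directed suprema.
If $X\in\cN_\xi$ then $f(X)$ is below an element of $Q\setminus H$, so $f(X)\notin H$.
If $X\notin\cK_\xi$ then $f(X)=\top\in H$.
If $X\in\cK_\xi\setminus\cN_\xi$ then, by Lemma~\ref{l:wide},
$X\cap b(x)$ is infinite for some $x$.
As $p$ is increasing, $f(X)$ is above the supremum of $p$ on $b(x)$, so $f(X)\in H$.
Thus $f^{-1}(H)=\cA_\xi$.

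$(iv)\Rightarrow(i)$.
Positive classes are closed under continuous preimages, and $\cA_\xi\notin\Pos_\xi$
by Theorem~\ref{thm:rank}.

$(i)\Leftrightarrow(i_e)$.
Apply item 2 of Theorem~\ref{thm:separation} to $H$ and its complement.
\end{proof}

So a form of Wadge's duality survives for monotone sets:
every Borel upset $H$ satisfies exactly one of $H\leq_W\cM_\xi$ and $\cA_\xi\leq_W H$.
In particular, the Wadge degree of $\cA_\xi$ does not depend on the coding chosen in \S\ref{s:combs}.
It is the least degree of a Borel upset outside $\Pos_\xi$.

\subsection{An Unbounded Chain of Wadge Degrees}

\begin{corollary}\label{cor:chain}
\begin{enumerate}
\item If $1\leq\eta<\xi<\omega_1$ then $\cA_\eta<_W\cA_\xi$.
\item No Borel upset of $\PN$ is Wadge above all the $\cA_\xi$.
\item Let $\mathbf{\Gamma}$ be any class of Borel families that includes $\tbD_2(\tbSigma^0_2(\PN))$.
The positive ranks of the upsets in $\mathbf{\Gamma}$ are unbounded in $\omega_1$,
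and these upsets have no largest Wadge degree.
\item The supremum of the positive ranks of the upsets in the effective class
$\mathrm{D}_2(\Sigma^0_2(\PN))$ is $\CK$, the same as for all $\Delta^1_1$ upsets.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Since $\cA_\xi\notin\Pos_\eta$, Theorem~\ref{thm:hardness} gives $\cA_\eta\leq_W\cA_\xi$.
The converse fails because $\cA_\eta\in\Pos_{\eta+1}\subseteq\Pos_\xi$.

2. By Dyck's theorem a Borel upset is in some $\Pos_\xi$, and then $\cA_\xi$ is not reducible to it.

3. Use Theorem~\ref{thm:rank} and item 2.

4. Use Proposition~\ref{p:complexity}, Theorem~\ref{thm:rank} and item 2 of Fact~\ref{f:dyck}.
\end{proof}

By item 3 of Fact~\ref{f:dyck}, $\tbD_2(\tbSigma^0_2(\PN))$ cannot be replaced here by
$\tbSigma^0_2(\PN)$ or $\tbPi^0_2(\PN)$.
Positive ranks jump from $1$ to arbitrarily large values at the very next class.

\section{Wadge Hardness and $F_{\sigma\delta}$ Ideals}\label{s:ideals}

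An {\it ideal} on a countable set is a downset which is closed under finite unions,
contains all finite sets, and does not contain the whole set.
Downsets are also called hereditary families.

\begin{definition}
For $1\leq\xi<\omega_1$, let $\cI_\xi$ be the family of the subsets of $S$
that are covered by finitely many combs of the $\xi$-th construction.
\end{definition}

\begin{theorem}\label{thm:ideal}
\begin{enumerate}
\item $\cI_\xi$ is an ideal and belongs to $\tbPi^0_3(\PN)$. In particular it is $F_{\sigma\delta}$.
\item The complement of $\cI_\xi$ is not in $\Pos_\xi$.
\item If $\xi<\CK$ then $\cI_\xi$ can be taken in the effective class $\Pi^0_3(\PN)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every node lies in some comb, since the first node of a run is arbitrary.
By Lemma~\ref{l:shape}, no member of $\cI_\xi$ has an infinite chain.
So $\cI_\xi$ is an ideal, and its complement contains all the branches and no comb.
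Item 2 now follows from Proposition~\ref{p:inseparable}.

Let $\cJ_k$ be the family of the unions of $k$ members of $\cK_\xi$.
By K\"onig's lemma, a set is in $\cJ_k$ if and only if all its finite subsets are.
So $\cJ_k$ is Scott closed.
For $X\subseteq S$ and $s\in S$, let $X_s$ be the set of elements of $X$ that extend $s$.
We claim that
\begin{equation}\label{eq:ideal}
X\notin\cI_\xi\quad\Leftrightarrow\quad
\forall k\ (X\notin\cJ_k)\ \ \mbox{ or }\ \ \exists s\ (X_s\mbox{ is a chain and is infinite}).
\end{equation}
The implication from right to left is clear.

For the converse, suppose that $X\notin\cI_\xi$ and $X=Z^1\cup\cdots\cup Z^k$
with each $Z^j$ in $\cK_\xi$.
Some $Z^j$ is not in $\cN_\xi$.
By Lemma~\ref{l:wide} there is $x$ such that $X\cap b(x)$ is infinite.
We check that, for each $j$, we have $Z^j_{x\rs n}\subseteq b(x)$ for all large $n$.

If $Z^j$ is included in a comb, this comb is a tree with no infinite chain.
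So it omits $x\rs n$ for large $n$, and then $Z^j_{x\rs n}$ is empty.
Otherwise $Z^j$ is a finite union of chains, by Lemma~\ref{l:wide}.
Each of these chains is either included in $b(x)$ or has an element $z\notin b(x)$.
In the latter case it contains no extension of $x\rs n$ for $n\geq|z|$.

It follows that $X_{x\rs n}$ is an infinite chain for large $n$, which proves (\ref{eq:ideal}).

The first condition on the right of (\ref{eq:ideal}) is a Scott $G_\delta$.
For fixed $s$, the second is the intersection of a Scott closed family and a Scott $G_\delta$.
So the complement of $\cI_\xi$ is in $\tbSigma^0_3(\PN)$.
If $\xi<\CK$, the $\cJ_k$ are uniformly effectively closed by the proof of
Proposition~\ref{p:complexity}, and item 3 follows.
\end{proof}

We obtain the answer to the question of Farah (2004) and of
Hru\v{s}\'ak and Meza-Alc\'antara (2011), in a form that holds at every countable level.

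\begin{corollary}\label{cor:farah}
\begin{enumerate}
\item The $F_{\sigma\delta}$ ideal $\cI_1$ is not a countable intersection of hereditary $F_\sigma$ families.
\item For every $\xi<\omega_1$, some $F_{\sigma\delta}$ ideal cannot be obtained from the
hereditary compact families in $\xi$ rounds of countable unions followed by countable intersections.
\item A Borel ideal $\cI$ is a countable intersection of hereditary $F_\sigma$ families
if and only if $\cN_1\not\leq_W\cI$.
\end{enumerate}
\end{corollary}

\begin{proof}
The hereditary compact families are exactly the Scott closed ones.
The downward closure of a compact family is compact,
so the hereditary $F_\sigma$ families are the countable unions of Scott closed families.
Thus a family is a countable intersection of hereditary $F_\sigma$ families
if and only if its complement is in $\Pos_1$.
More generally, the complements of the families obtained in $\xi$ rounds are in $\Pos_\xi$.
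Items 1 and 2 follow from Theorem~\ref{thm:ideal}, and item 3 from Theorem~\ref{thm:hardness}.
\end{proof}

Hru\v{s}\'ak and Meza-Alc\'antara (2013) constructed an $F_\sigma$ ideal whose restrictions realize
all $F_\sigma$ ideals up to isomorphism, and did the same for analytic P-ideals.
For $F_{\sigma\delta}$ ideals nothing of the kind exists, even in a much weaker sense.

\begin{corollary}
No Borel downset of $\PN$ is Wadge hard for the class of $F_{\sigma\delta}$ ideals.
In particular, no Borel ideal has every $F_{\sigma\delta}$ ideal among its restrictions up to isomorphism,
and no Borel ideal is above all $F_{\sigma\delta}$ ideals in the Rudin--Keisler order.
\end{corollary}

\begin{proof}
The complement of a Borel downset is in some $\Pos_\xi$, so $\cI_\xi$ is not reducible to that downset.
An isomorphism with a restriction gives a reduction of the form $X\mapsto g(X)$,
and a Rudin--Keisler map gives one of the form $X\mapsto g^{-1}(X)$.
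Both are Scott continuous.
\end{proof}

\end{document}
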